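\documentclass[11pt,prd,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{hyperref}
\newcommand{\re}{{\rm Re}}
\newcommand{\im}{{\rm Im}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cR}{{\cal R}}

\begin{document}

\title{Sharp bounds on CP violating triple products in $B\to D^*\tau\bar\nu$ decay}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fit with one complex operator at a time found that only one of the three CP violating triple product asymmetries in $B\to D^*\tau\bar\nu$ can be non-zero, with a maximum of $2$--$3\%$. We determine the global maxima of all three when the five complex Wilson coefficients vary together. We first show that, without right-handed quark currents, the second asymmetry factorizes. In the heavy quark limit one factor is the $B_c\to\tau\bar\nu$ amplitude, and this relation has no $\Lambda_{\rm QCD}/m_c$ correction. We then bound each asymmetry by a linear combination of CP even observables and give explicit couplings that saturate the bound to within one percent of its value. Without right-handed currents, the $1\sigma$ ranges of $R_D$, $R_{D^*}$ and $F_L^{D^*}$ allow a $q^2$-integrated asymmetry of $3.9\%$, $7.5\%$ and $11.7\%$ for $Br(B_c\to\tau\bar\nu)\le10\%$, $30\%$ and $60\%$. With all operators and the $60\%$ limit, the three maxima are $19\%$, $20\%$ and $9\%$. They fall to $4.4\%$, $5.0\%$ and $2.1\%$ if the LHC mono-$\tau$ limits are imposed in quadrature. These numbers refer to a fixed set of form factors and have an estimated relative hadronic uncertainty of $15\%$.
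\end{abstract}

\maketitle

\section{Introduction}

Semitauonic $B$ decays test the charged current of the Standard Model (SM) in the third generation. The best measured observables are
\begin{equation}
R_{D^{(*)}}=\frac{{\cal B}(B\to D^{(*)}\tau\bar\nu)}{{\cal B}(B\to D^{(*)}\ell\bar\nu)},\qquad \ell=e,\mu .
\end{equation}
The summer 2026 HFLAV averages, as reconstructed in Ref.~\cite{Serao}, are $R_D=0.359\pm0.024$ and $R_{D^*}=0.280\pm0.011$. They lie $3.7\sigma$ from the SM values $0.296$ and $0.254$. A preliminary BaBar result moves them to $0.337\pm0.022$ and $0.262\pm0.010$ and lowers the tension to $2.0\sigma$. The measured polarizations, $F_L^{D^*}=0.49\pm0.05$ and $P_\tau^{D^*}=-0.38^{+0.55}_{-0.53}$, agree with the SM~\cite{IKW}.

All these observables are CP even. A phase in the new physics (NP) couplings would show up directly in the three triple product asymmetries (TPAs) $A_T^{(1,2,3)}$ of $B\to D^*(\to D\pi)\tau\bar\nu$~\cite{DD,DSD}. Kumbhakar~\cite{K} asked how large the data allow them to be. With one complex Wilson coefficient (WC) fitted at a time, $A_T^{(1)}$ and $A_T^{(3)}$ vanished for all the solutions retained. The largest value of $A_T^{(2)}$ was $2.6\%$, at $q^2\simeq5$~GeV$^2$ and for $Br(B_c\to\tau\bar\nu)<60\%$.

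Other studies also work in selected directions of the coupling space. Ref.~\cite{DSD} treated vector, scalar and tensor NP separately and found an effect of about $5\%$ from scalars, before the $B_c$ constraint came into use. Refs.~\cite{BFNT,Arslan} vary one complex parameter at a time, as does a recent study of $\Lambda_b$ decays~\cite{Li}. It is known that the first and third TPAs require a right-handed quark current, and that the second is sensitive to pseudoscalar--tensor interference~\cite{DSD,BDKL}. Exact relations among the angular coefficients are known when the tensor operator is absent~\cite{Alguero}. We know of no earlier determination of the maxima over the whole coupling space.

In this paper we obtain these maxima. We first derive a factorized form of $A_T^{(2)}$ which ties it to the $B_c\to\tau\bar\nu$ amplitude. We then prove inequalities between the TPAs and the measured CP even observables. They hold for arbitrary complex WCs, and we display allowed points that nearly saturate them. No scan or numerical fit is involved. The arithmetic was done by hand, and the numbers needed to repeat it are included.

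Section II sets up the amplitudes and the constraints. Section III derives the factorization and the maxima, and Section IV concludes. The appendices contain the hadronic input and the verification of each bound.

\section{Methodology and Constraints}

We assume left-handed neutrinos and NP in the $\tau$ channel only. At the scale $m_b$,
\begin{equation}
{\cal H}_{\rm eff}=\frac{4G_F}{\sqrt2}V_{cb}\left[(1+C_{V_L}){\cal O}_{V_L}+C_{V_R}{\cal O}_{V_R}+C_{S_L}{\cal O}_{S_L}+C_{S_R}{\cal O}_{S_R}+C_T{\cal O}_T\right],
\label{H}
\end{equation}
where ${\cal O}_{V_{L,R}}=(\bar c\gamma_\mu P_{L,R}b)(\bar\tau\gamma^\mu P_L\nu)$, ${\cal O}_{S_{L,R}}=(\bar cP_{L,R}b)(\bar\tau P_L\nu)$ and ${\cal O}_T=(\bar c\sigma_{\mu\nu}P_Lb)(\bar\tau\sigma^{\mu\nu}P_L\nu)$. The leptoquark operators of Ref.~\cite{K} are linear combinations of these five. We use the complex variables
\begin{equation}
a=1+C_{V_L}-C_{V_R},\quad v=1+C_{V_L}+C_{V_R},\quad p=C_{S_R}-C_{S_L},\quad s=C_{S_R}+C_{S_L},\quad t=C_T .
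\end{equation}
The case $C_{V_R}=0$, or $v=a$, is of special interest because gauge invariant dimension-six operators do not generate a lepton non-universal $C_{V_R}$~\cite{IKW}.

Let $\epsilon=m_\tau/\sqrt{q^2}$. The transversity amplitudes for negative ($\cL$) and positive ($\cR$) $\tau$ helicity are
\begin{align}
\cL_{0,\parallel}&=aH_{0,\parallel}-\epsilon\, tT_{0,\parallel}, & \cL_\perp&=vH_\perp+\epsilon\, tT_\perp, & &\nonumber\\
\cR_{0,\parallel}&=\epsilon\, aH_{0,\parallel}-tT_{0,\parallel}, & \cR_\perp&=\epsilon\, vH_\perp+tT_\perp, & \cR_S&=\epsilon\, aH_t+pH_P .
\label{amps}
\end{align}
The real hadronic functions $H_i$ and $T_i$ are given in Appendix~\ref{appA}. Let $\langle\cdots\rangle$ denote the $q^2$ integral with the phase space weight, normalized so that the SM rate is one. The transverse and longitudinal rates are
\begin{equation}
\Gamma_T=\left\langle|\cL_\parallel|^2+|\cL_\perp|^2+\tfrac12|\cR_\parallel|^2+\tfrac12|\cR_\perp|^2\right\rangle,\qquad
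\Gamma_L=\left\langle|\cL_0|^2+\tfrac12|\cR_0|^2+\tfrac32|\cR_S|^2\right\rangle .
\end{equation}
Thus $\Gamma\equiv\Gamma_T+\Gamma_L=R_{D^*}/R_{D^*}^{\rm SM}$ and $F_L^{D^*}=\Gamma_L/\Gamma$. The input of Appendix~\ref{appA} gives
\begin{align}
\Gamma_T&=0.489|a|^2+0.048|v|^2+13.02|t|^2-3.87\,\re(at^*)+0.77\,\re(vt^*),\nonumber\\
\Gamma_L&=0.463|a|^2+0.049|p|^2+3.17|t|^2-1.99\,\re(at^*)+0.131\,\re(ap^*).
\label{rates}
\end{align}
For $\Gamma_D\equiv R_D/R_D^{\rm SM}$ we take from Ref.~\cite{IKW}
\begin{equation}
\Gamma_D=|v|^2+1.01|s|^2+0.84|t|^2+1.49\,\re(vs^*)+1.08\,\re(vt^*).
\label{GD}
\end{equation}
Completing the square in $s$ gives
\begin{equation}
\Gamma_D\ \ge\ \hat\Gamma_D\equiv0.45|v|^2+1.08\,\re(vt^*)+0.84|t|^2 .
\end{equation}
The leptonic branching ratio is $0.022\,|a+4.35p|^2$~\cite{IKW}, which we write as
\begin{equation}
Br(B_c\to\tau\bar\nu)=0.416\,|b|^2,\qquad b=p+\beta_c a,\qquad \beta_c=\frac{m_\tau(\overline m_b+\overline m_c)}{m_{B_c}^2}=0.230 .
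\label{Bc}
\end{equation}

We call a point \emph{allowed} if
\begin{equation}
1.00\le\Gamma\le1.14,\qquad 1.06\le\Gamma_D\le1.29,\qquad 0.44\le F_L^{D^*}\le0.54,
\label{window}
\end{equation}
and if $Br(B_c\to\tau\bar\nu)$ does not exceed a chosen limit. To within $0.01$, the first two intervals are the unions of the $1\sigma$ ranges of the averages with and without the new BaBar result. As in Ref.~\cite{K}, we consider the limits $10\%$~\cite{AC}, $30\%$~\cite{AGC} and $60\%$~\cite{Blanke}.

Heavy NP is also constrained by mono-$\tau$ searches at the LHC, which were not used in Ref.~\cite{K}. To show their effect we combine the single-operator limits quoted in Ref.~\cite{IKW} into the optional condition
\begin{equation}
E\equiv\frac{|C_{V_L}|^2}{0.32^2}+\frac{|C_{V_R}|^2}{0.33^2}+\frac{|C_{S_L}|^2+|C_{S_R}|^2}{0.55^2}+\frac{|C_T|^2}{0.17^2}\le1 .
\label{LHC}
\end{equation}
This combination neglects interference in the high-$p_T$ tail and only approximates a full recast. Put $g=1+C_{V_L}=(a+v)/2$. Since $2|g|\le|g|^2/1.04+1.04$, we have $|C_{V_L}|^2\ge(|g|-1)^2\ge|g|^2/26-0.04$. Hence Eq.~(\ref{LHC}) implies
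\begin{equation}
\hat E\equiv\frac{|g|^2}{2.6624}+\frac{|C_{V_R}|^2}{0.1089}+\frac{|p|^2}{0.605}+\frac{|t|^2}{0.0289}\le1.3907 .
\end{equation}
Each of $\Gamma_T$, $\Gamma_L$, $\hat\Gamma_D$, $|b|^2$ and $\hat E$ has the form $c^\dagger Sc$, with $c=(a,v,t,p)$ and $S$ real and symmetric.

\section{Maximal CP violating triple product asymmetries}

The TPAs come from the terms of the angular distribution that are odd in the angle between the two decay planes. In terms of the standard angular coefficients~\cite{BFNT}, and in the normalization of Refs.~\cite{DD,K},
\begin{equation}
A_T^{(1)}(q^2)=\frac{I_9}{d\Gamma/dq^2},\qquad A_T^{(2)}(q^2)=-\frac34\frac{I_7}{d\Gamma/dq^2},\qquad A_T^{(3)}(q^2)=\frac34\frac{I_8}{d\Gamma/dq^2}.
\end{equation}
The overall signs are conventional. There are no strong phases, so these quantities equal in magnitude the CP asymmetries formed from the decay and its conjugate. Integrating numerator and denominator separately gives $A_T^{(i)}=K_i/\Gamma$, with
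\begin{align}
K_1&=\left\langle\im(\cL_\perp\cL_\parallel^*-\cR_\perp\cR_\parallel^*)\right\rangle=\left\langle(1-\epsilon^2)H_\perp H_\parallel\right\rangle\im(va^*),\nonumber\\
K_2&=\tfrac{3\sqrt2}{4}\left\langle J\right\rangle,\qquad J=\im(\cL_\parallel\cL_0^*+\cR_\perp\cR_S^*),\label{Kdef}\\
K_3&=\tfrac{3\sqrt2}{8}\left\langle\im(\cL_\perp\cL_0^*-\cR_\perp\cR_0^*)\right\rangle=\tfrac{3\sqrt2}{8}\left\langle(1-\epsilon^2)H_\perp H_0\right\rangle\im(va^*).\nonumber
\end{align}

We first examine the structure of $J$.\footnote{The tensor terms of the coefficient $V_3^{0T}$ printed in Ref.~\cite{K} have the opposite sign to ours. We follow Ref.~\cite{BFNT}. The sign is fixed because the same amplitudes (\ref{amps}) must appear in the rate and in $I_7$.} Inserting Eq.~(\ref{amps}),
\begin{align}
J={}&T_\perp H_P\,\im(tp^*)+\epsilon H_\perp H_P\,\im(vp^*)+\epsilon^2H_\perp H_t\,\im(va^*)\nonumber\\
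&+\epsilon\,(T_\perp H_t+H_\parallel T_0-T_\parallel H_0)\,\im(ta^*).
\end{align}
Let $w$ be the recoil variable, $r=m_{D^*}/m_B$, and $h_i(w)$ the form factors of Ref.~\cite{BLPR}. In Appendix~\ref{appA} we prove the identity
\begin{align}
T_\perp H_t+H_\parallel T_0-T_\parallel H_0&=4\sqrt2\,(w^2-1)X,\nonumber\\
X&=h_{T_1}(h_{A_3}-h_{A_2})+h_{T_2}(h_{A_3}+h_{A_2})-(w+1)h_{A_1}h_{T_3}.
\label{X}
\end{align}
With $\bar h_T=(1+r)h_{T_1}-(1-r)h_{T_2}$, it follows that at every $q^2$
\begin{equation}
J=T_\perp H_P\,\im\left[(t+\alpha v)(p+\beta a)^*\right]+(\epsilon^2H_\perp H_t-\alpha\beta\,T_\perp H_P)\,\im(va^*),
\label{fact}
\end{equation}
where
\begin{equation}
\alpha=\frac{m_\tau}{m_B}\frac{h_V}{4\bar h_T},\qquad \beta=\frac{m_\tau}{m_B}\frac{X}{\bar h_Th_P}.
\end{equation}
The last term of Eq.~(\ref{fact}) vanishes for $C_{V_R}=0$.

To find $\alpha$ and $\beta$ we expand in $\varepsilon_Q=\bar\Lambda/2m_Q$. Omitting $O(\alpha_s)$ terms, and in units of the Isgur--Wise function, the form factors are~\cite{BLPR}
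\begin{align}
h_V&=1+\varepsilon_c(L_2-L_5)+\varepsilon_b(L_1-L_4), & h_{A_2}&=\varepsilon_c(L_3+L_6),\nonumber\\
h_{A_3}&=1+\varepsilon_c(L_2-L_3+L_6-L_5)+\varepsilon_b(L_1-L_4), & h_{T_2}&=\varepsilon_cL_5-\varepsilon_bL_4,\nonumber\\
h_P&=1+\varepsilon_c[L_2+(w-1)L_3+L_5-(w+1)L_6]+\varepsilon_b(L_1-L_4), & h_{T_3}&=\varepsilon_c(L_6-L_3),\nonumber\\
h_{T_1}&=1+\varepsilon_cL_2+\varepsilon_bL_1, & h_{A_1}&=1+O(\varepsilon_Q).
\end{align}
Here $L_5=-1$ and $L_4=2\eta(w)-1$, with $\eta$ a subleading Isgur--Wise function. To first order,
\begin{equation}
X=1+\varepsilon_c[2L_2+(w-1)L_3-(w+1)L_6]+2\varepsilon_b(L_1-L_4)=h_Vh_P ,
\end{equation}
so that $\beta=4\alpha$. Let $M=m_b+m_c$. In the correction terms we may set $r=m_c/m_b$, and then
\begin{equation}
\frac{(1+r)h_V}{\bar h_T}=1-\frac{2r\,\varepsilon_cL_5+2\varepsilon_bL_4}{1+r}=1+2(1-\eta)\frac{\bar\Lambda}{M}.
\end{equation}
Using $m_B+m_{D^*}=M+2\bar\Lambda$ we obtain
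\begin{equation}
\beta=4\alpha=\frac{m_\tau}{m_b+m_c}\left[1-\frac{2\eta(w)\bar\Lambda}{m_b+m_c}\right],
\label{beta}
\end{equation}
up to relative corrections of order $\alpha_s$ and $\Lambda_{\rm QCD}^2/m_Q^2$. Every term of order $\Lambda_{\rm QCD}/m_c$ has cancelled.

The leading term of Eq.~(\ref{beta}) is independent of $q^2$, and it is also the value of $\beta_c$ for $m_{B_c}\to m_b+m_c$. \emph{In the heavy quark limit, the factor $p+\beta a$ is therefore the $B_c\to\tau\bar\nu$ amplitude.} For $C_{V_R}=0$, NP that cancels this amplitude also removes $A_T^{(2)}$ at every $q^2$, whatever the tensor coupling is. The relation remains accurate for physical masses. The input of Appendix~\ref{appA} gives
\begin{align}
K_1&=0.066\,\im(va^*),\qquad K_3=0.031\,\im(va^*),\nonumber\\
K_2&=0.367\,\im\left[(t+0.070\,v)(p+0.247\,a)^*\right]+0.029\,\im(va^*),
\label{Knum}
\end{align}
where $0.247$ is to be compared with $\beta_c=0.230$. For $C_{V_R}=0$ the triangle inequality yields
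\begin{equation}
\Gamma\,|A_T^{(2)}|\le0.57\,\left|C_T+0.070(1+C_{V_L})\right|\left(\sqrt{Br(B_c\to\tau\bar\nu)}+0.011\,|1+C_{V_L}|\right).
\label{sqrt}
\end{equation}
For purely scalar NP and the $60\%$ limit, the right-hand side is at most $3.1\%$. This explains the size of the maximum found in Ref.~\cite{K}. It also shows that a tensor coupling as small as $0.07$ can double the effect.

Our next aim is to find the global maxima. Each $K_i$ has the form $K(c)=\sum_{j<l}A_{jl}\,\im(c_jc_l^*)$, with $A$ real and antisymmetric. Let $S$ be any real positive definite matrix. A real linear change of variables takes $S$ to the identity and $A$ to block diagonal form:
\begin{equation}
c^\dagger Sc=\sum_j|z_j|^2,\qquad K=s_1\,\im(z_1z_2^*)+s_2\,\im(z_3z_4^*),\qquad s_1\ge s_2\ge0 .
\end{equation}
The invariants $e=-\frac12{\rm tr}[(S^{-1}A)^2]=s_1^2+s_2^2$ and $f=|{\rm Pf}A|/\sqrt{\det S}=s_1s_2$ determine $s_1$. Since $2|\im(z_1z_2^*)|\le|z_1|^2+|z_2|^2$, we have for all complex couplings
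\begin{equation}
|K(c)|\le\sigma\;c^\dagger Sc,\qquad \sigma=\frac{s_1}{2}=\frac14\left(\sqrt{e+2f}+\sqrt{e-2f}\right),
\label{master}
\end{equation}
with equality at $z\propto(i,1,0,0)$. With fewer than four variables $f=0$, and
\begin{equation}
\sigma=\frac{k}{2\sqrt{\det S}}\quad\text{(two variables)},\qquad
\sigma=\frac k2\sqrt{\frac{n^TSn}{\det S}}\quad\text{(three variables)}.
\label{small}
\end{equation}
Here $K=k\,\im(c_1c_2^*)$ in the first case. In the second, $K=k\,\im[(x\cdot c)(y\cdot c)^*]$ with real vectors $x,y$, and $n=x\times y$. A variable that is absent from $K$ can first be removed by minimizing $c^\dagger Sc$ over it.

Now take any number of CP even constraints $c^\dagger S_jc\le d_j$. Choose $\mu_j\ge0$ such that $S=\sum_j\mu_jS_j$ is positive definite. Equation~(\ref{master}) gives
\begin{equation}
|K|\le\Phi(\mu)\equiv\sigma(\mu)\sum_j\mu_jd_j .
\end{equation}
This is the standard Lagrange dual bound~\cite{BV}. Although the allowed region is not convex, the bound is exact in the following sense. \emph{If $\Phi$ has a positive minimum at which $s_1>s_2$, that minimum equals the largest value of $|K|$ compatible with the constraints.} The condition $s_1>s_2$ always holds for $K_1$ and $K_3$, and for $K_2$ when $C_{V_R}=0$, because $s_2=0$ in these cases.

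To prove the statement, note that $\sigma$ is then a simple eigenvalue of the Hermitian form $K$ relative to $S$. Normalize its eigenvector by $c^\dagger Sc=\sum_j\mu_jd_j$. First order perturbation theory gives $\partial\sigma/\partial\mu_j=-\sigma\,c^\dagger S_jc/c^\dagger Sc$, and hence
\begin{equation}
\frac{\partial\Phi}{\partial\mu_j}=\sigma\,(d_j-c^\dagger S_jc).
\end{equation}
At a minimum over $\mu_j\ge0$ none of these derivatives is negative. So $c$ satisfies every constraint, and $K(c)=\Phi$.

Table~\ref{tab1} lists nearly optimal choices of $S$ for eight cases. The values of $\sigma$ are verified in Appendix~\ref{appB}. Dividing Eq.~(\ref{master}) by $\Gamma$ turns each row into an inequality between observables. For example, row 3 states that for $C_{V_R}=0$ and arbitrary complex values of the other four WCs,
\begin{equation}
|A_T^{(2)}|\le0.2053\left[1-1.8\,F_L^{D^*}+0.601\,Br(B_c\to\tau\bar\nu)\,\frac{R_{D^*}^{\rm SM}}{R_{D^*}}\right].
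\label{example}
\end{equation}
In every row, the conditions $F_L^{D^*}\ge0.44$ and $\Gamma\ge1$ and the upper limits on $|b|^2$, $\hat\Gamma_D$ and $\hat E$ give $c^\dagger Sc/\Gamma\le d$. The TPA is therefore at most $\sigma d$. Table~\ref{tab2} gives an allowed point for each row, which can be checked by substitution in Eqs.~(\ref{rates}), (\ref{GD}), (\ref{Bc}) and (\ref{Knum}). The global maximum lies between the last two columns of Table~\ref{tab1}.

\begin{table}[htbp]
\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|}
\hline\hline
Row & TPA & $C_{V_R}$ & Condition & $c^\dagger Sc$ & $\sigma$ & $d$ & Bound & Attained\\
\hline
1 & $A_T^{(2)}$ & 0 & $Br\le10\%$ & $\Gamma_T-\Gamma_L+0.68|b|^2$ & 0.1377 & 0.2835 & $3.91\%$ & $3.88\%$\\
2 & $A_T^{(2)}$ & 0 & $Br\le30\%$ & $\Gamma_T-0.9\Gamma_L+0.36|b|^2$ & 0.1780 & 0.4237 & $7.55\%$ & $7.52\%$\\
3 & $A_T^{(2)}$ & 0 & $Br\le60\%$ & $\Gamma_T-0.8\Gamma_L+0.25|b|^2$ & 0.2053 & 0.5686 & $11.68\%$ & $11.63\%$\\
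4 & $A_T^{(1)}$ & free & $Br\le60\%$ & $\Gamma_T+0.3\hat\Gamma_D$ & 0.2015 & 0.9470 & $19.09\%$ & $19.01\%$\\
5 & $A_T^{(2)}$ & free & $Br\le60\%$ & $Q$ & 1 & 0.2041 & $20.41\%$ & $20.33\%$\\
\hline
6 & $A_T^{(2)}$ & 0 & $E\le1$ & $\hat E-0.1\Gamma$ & 0.03383 & 1.2907 & $4.37\%$ & $4.35\%$\\
7 & $A_T^{(1)}$ & free & $E\le1$ & $\hat E+0.5\Gamma$ & 0.02350 & 1.8907 & $4.45\%$ & $4.42\%$\\
8 & $A_T^{(2)}$ & free & $E\le1$ & $\hat E$ & 0.03578 & 1.3907 & $4.98\%$ & $4.96\%$\\
\hline\hline
\end{tabular}
\caption{Maxima of the integrated TPAs in the region (\ref{window}). Here $Br=Br(B_c\to\tau\bar\nu)$ and $Q=0.19\Gamma_T+0.025\Gamma_L+0.044|b|^2+0.018\hat\Gamma_D$. Rows 6--8 hold for both the $30\%$ and the $60\%$ limit. In all cases $A_T^{(3)}=0.47A_T^{(1)}$. The values of $\sigma$, $d$ and the bounds are rounded up, and the attained values are rounded down.}
\label{tab1}
\end{table}

\begin{table}[htbp]
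\centering\footnotesize
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
Row & $a$ & $v$ & $t$ & $p$ & $s$ & $\Gamma$ & $F_L^{D^*}$ & $\Gamma_D$ & $Br$\\
\hline
1 & $1.250$ & $a$ & $0.132+0.020i$ & $-0.139-0.467i$ & $-0.42$ & 1.0001 & 0.4404 & 1.15 & 0.0999\\
2 & $1.248$ & $a$ & $0.158+0.028i$ & $-0.009-0.802i$ & $-0.42$ & 1.0007 & 0.4401 & 1.19 & 0.2997\\
3 & $1.227$ & $a$ & $0.182+0.032i$ & $0.102-1.137i$ & $-0.42$ & 1.0020 & 0.4403 & 1.19 & 0.5992\\
4 & $1.700$ & $-0.820+1.695i$ & $0.282-0.071i$ & $-1.340$ & $-0.74v$ & 1.0001 & 0.4416 & 1.288 & 0.375\\
5 & $1.478$ & $-0.728+1.683i$ & $0.335-0.032i$ & $-0.050-1.165i$ & $-0.74v$ & 1.0008 & 0.4417 & 1.288 & 0.5996\\
\hline
6 & $1.043$ & $a$ & $0.070+0.096i$ & $0.300-0.455i$ & $0$ & 1.0003 & 0.4585 & 1.18 & 0.207\\
7 & $1.014-0.319i$ & $1.086+0.319i$ & $0.025-0.010i$ & $0$ & $-0.04$ & 1.0002 & 0.4686 & 1.24 & 0.025\\
8 & $1.023-0.131i$ & $1.037+0.131i$ & $0.071+0.078i$ & $0.270-0.445i$ & $0$ & 1.0011 & 0.4601 & 1.19 & 0.200\\
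\hline\hline
\end{tabular}
\caption{Allowed points that give the last column of Table~\ref{tab1}. Points 6, 7 and 8 have $E=0.997$, $0.998$ and $0.9996$. Complex conjugation reverses the TPAs and leaves the other observables unchanged.}
\label{tab2}
\end{table}

The two tables lead to the following observations.
\begin{itemize}
\item With the $60\%$ limit and no right-handed current, the integrated $A_T^{(2)}$ reaches $11.6\%$. At $q^2=5.9$~GeV$^2$ point 3 gives $A_T^{(2)}(q^2)=13.5\%$, five times the peak value of Ref.~\cite{K}. Most of the increase comes from pseudoscalar--tensor interference.
\item The three TPAs can be large together. Point 5 gives $16\%$, $20\%$ and $8\%$. The maximum of $A_T^{(1)}$ depends little on the $B_c$ limit: setting $p=-0.88$ in point 4 gives an allowed point with $Br<10\%$ and $A_T^{(1)}=18\%$.
\item The collider limits matter. Points 3--5 exceed the single-operator limits for heavy mediators, the last two by a large factor. Points 1 and 2 respect each of these limits but not their combination. Under Eq.~(\ref{LHC}) the integrated TPAs cannot exceed $5\%$, although point 6 still gives $A_T^{(2)}(q^2)=5.6\%$ at $q^2=5.9$~GeV$^2$.
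\item All eight points have $R_{D^*}$ at its SM value to within $0.2\%$. Large TPAs would therefore remain possible if the excess in $R_{D^*}$ disappeared.
\item The bounds can be read in reverse. In the region (\ref{window}) and for $C_{V_R}=0$, a value of $|A_T^{(2)}|$ above $3.91\%$ ($7.55\%$) requires $Br(B_c\to\tau\bar\nu)$ above $10\%$ ($30\%$).
\item The inequalities do not depend on the present data. For instance, the roughly $2\sigma$ limits $F_L^{D^*}\ge0.39$ and $\Gamma\ge0.96$, with $Br\le60\%$, give $|A_T^{(2)}|\le13.9\%$ in Eq.~(\ref{example}).
\end{itemize}

As a check we inserted the eight points in the independent formulas of Ref.~\cite{IKW}. These reproduce $\Gamma$ within about $4\%$ and $F_L^{D^*}$ within $0.01$. They give $P_\tau^{D^*}$ between $-0.55$ and $0.07$, within $1\sigma$ of the measurement. They also give $R_{J/\psi}$ between $0.21$ and $0.26$, which like the SM value is about $2\sigma$ below the average $0.61\pm0.18$ quoted there.

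The digits in Table~\ref{tab1} measure the accuracy of the optimization for the stated quadratic forms. The hadronic uncertainty is larger. From the comparison in Appendix~\ref{appA} we estimate it at $15\%$ of each maximum, but we have not propagated a form factor covariance matrix. The region (\ref{window}) is a product of intervals and is not a joint confidence region. We have not imposed the measured $q^2$ spectra or model dependent constraints such as electric dipole moments. Such constraints could exclude some of our points, but the upper bounds would remain valid.

\section{Conclusions}

We have determined how large the CP violating TPAs in $B\to D^*\tau\bar\nu$ can be when all five WCs are complex and independent. Without right-handed currents only $A_T^{(2)}$ survives, and it factorizes. One factor is the $B_c\to\tau\bar\nu$ amplitude in the heavy quark limit, with no correction of order $\Lambda_{\rm QCD}/m_c$. This accounts for the $2$--$3\%$ ceiling found earlier for scalar NP and shows how a tensor coupling lifts it.

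For $C_{V_R}=0$ the maximum of the integrated $A_T^{(2)}$ is $3.9\%$, $7.5\%$ or $11.7\%$ for the three usual limits on $Br(B_c\to\tau\bar\nu)$. With all operators and the weakest limit, the low energy constraints allow $19\%$, $20\%$ and $9\%$ for the three TPAs. An approximate combination of the mono-$\tau$ limits reduces these to $4.4\%$, $5.0\%$ and $2.1\%$. Each number rests on an inequality valid throughout the relevant coupling space and on an explicit point that nearly saturates it.

The TPAs used here require the $\tau$ direction. The numerators of triple products built from the visible $\tau$ decay products~\cite{BDKL2} are also antisymmetric forms in the couplings, so Eq.~(\ref{master}) applies to them as well.

\appendix
\section{Angular Coefficients and Form Factors}
\label{appA}

Let $\hat q^2=q^2/m_B^2=1+r^2-2rw$ and $\omega=\sqrt{w^2-1}$. We write the standard hadronic amplitudes~\cite{Sakaki,BFNT} with the form factors of Ref.~\cite{BLPR}, in units of $\sqrt{m_Bm_{D^*}}$:
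\begin{align}
H_\parallel&=\sqrt2\,(w+1)h_{A_1},\qquad H_\perp=\sqrt2\,\omega h_V,\qquad H_P=\omega h_P,\nonumber\\
H_0&=(w+1)\left[(w-r)h_{A_1}-(w-1)(h_{A_3}+rh_{A_2})\right]/\hat q,\nonumber\\
H_t&=\omega\left[(w+1)h_{A_1}-(1-rw)h_{A_2}-(w-r)h_{A_3}\right]/\hat q,\nonumber\\
T_\parallel&=4\sqrt2\left[(1-r)(w+1)h_{T_1}-(1+r)(w-1)h_{T_2}\right]/\hat q,\qquad T_\perp=4\sqrt2\,\omega\bar h_T/\hat q,\nonumber\\
T_0&=4\left[(w+1)h_{T_1}+(w-1)h_{T_2}-\omega^2h_{T_3}\right].
\end{align}
Up to a common factor, the amplitudes of Ref.~\cite{BFNT} are $\tilde H_\pm^-=(\cL_\parallel\mp\cL_\perp)/\sqrt2$, $\epsilon\tilde H_\pm^+=(\cR_\parallel\mp\cR_\perp)/\sqrt2$, $\tilde H_0^-=-\cL_0$, $\epsilon\tilde H_0^+=-\cR_0$ and $\epsilon\tilde H_t=-\cR_S$. Their Eq.~(18) then gives
\begin{align}
\frac{d\Gamma}{dq^2}&=2N\Big[\sum_{i=0,\parallel,\perp}\left(|\cL_i|^2+\tfrac12|\cR_i|^2\right)+\tfrac32|\cR_S|^2\Big], & I_7&=-2\sqrt2\,NJ,\nonumber\\
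I_8&=\sqrt2\,N\,\im(\cL_\perp\cL_0^*-\cR_\perp\cR_0^*), & I_9&=2N\,\im(\cL_\perp\cL_\parallel^*-\cR_\perp\cR_\parallel^*),
\end{align}
with the phase space weight $N\propto q^2\omega(1-\epsilon^2)^2$. This yields Eq.~(\ref{Kdef}).

To prove Eq.~(\ref{X}), expand $\hat q^2(T_\perp H_t+H_\parallel T_0-T_\parallel H_0)/4\sqrt2$ in products of form factors. The coefficients are
\begin{align}
h_{T_1}h_{A_1}:&\quad (w+1)^2\left[(1+r)(w-1)+\hat q^2-(1-r)(w-r)\right]=0,\nonumber\\
h_{T_2}h_{A_1}:&\quad \omega^2\left[-(1-r)(w+1)+\hat q^2+(1+r)(w-r)\right]=0,\nonumber\\
h_{T_1}h_{A_2}:&\quad \omega^2\left[r(1-r)(w+1)-(1+r)(1-rw)\right]=-\omega^2\hat q^2,\nonumber\\
h_{T_1}h_{A_3}:&\quad \omega^2\left[(1-r)(w+1)-(1+r)(w-r)\right]=\omega^2\hat q^2,\nonumber\\
h_{T_2}h_{A_2}:&\quad \omega^2\left[(1-r)(1-rw)-r(1+r)(w-1)\right]=\omega^2\hat q^2,\nonumber\\
h_{T_2}h_{A_3}:&\quad \omega^2\left[(1-r)(w-r)-(1+r)(w-1)\right]=\omega^2\hat q^2,\nonumber\\
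h_{T_3}h_{A_1}:&\quad -(w+1)\,\omega^2\hat q^2 .
\end{align}
The terms add up to $\omega^2\hat q^2X$, as claimed.

For the numerical coefficients we use $m_B=5.280$, $m_{D^*}=2.010$, $m_\tau=1.777$ and $\overline m_b+\overline m_c=5.10$, all in GeV. The shape of $h_{A_1}$ is that of Ref.~\cite{CLN} with $\rho^2=1.122$~\cite{HFLAV}. The usual ratios are $R_1=h_V/h_{A_1}$, $R_2=(h_{A_3}+rh_{A_2})/h_{A_1}$ and $R_0=\hat qH_t/[(1+r)\omega h_{A_1}]$. We take them from Eqs.~(26)--(28) of Ref.~\cite{BLPR} with constant $\hat\chi_2=-0.06$ and $\eta=0.4$, the latter chosen to reproduce the measured $R_{1,2}(1)$:
\begin{equation}
R_1=1.29-0.13(w-1),\quad R_2=0.84+0.09(w-1),\quad R_0=1.19-0.21(w-1).
\end{equation}
The equation of motion fixes $H_P=\sqrt{q^2}H_t/(\overline m_b+\overline m_c)$. For the tensor current we adopt the constants $h_{T_{1,2,3}}/h_{A_1}=1.01,\,-0.22,\,-0.27$. They approximate the $O(\alpha_s,1/m_Q)$ expressions of Ref.~\cite{BLPR} at the scale $m_b$ and the typical recoil $w=1.15$.

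To integrate, we set $q^2=q^2_{\max}-(q^2_{\max}-m_\tau^2)u^2$. The integrands are smooth even functions of $u$, and we use the four positive nodes of the eight-point Gauss--Legendre rule. The most singular terms behave like $u^2(1-u^2)^2/(1.419-u^2)^3$. For this function the rule gives $0.0784$, while the exact integral over $[0,1]$ is $0.0787$. Every coefficient in Eqs.~(\ref{rates}) and (\ref{Knum}) follows from four-term sums over Table~\ref{tab3}. For example, $\frac{3\sqrt2}{4}\sum WT_\perp H_P=0.367$.

\begin{table}[htbp]
\centering\small
\begin{tabular}{|c|c|c|c|c|c|c|c|c|c|c|}
\hline\hline
$q^2$ (GeV$^2$) & $\epsilon$ & $10^3W$ & $H_\parallel$ & $H_\perp$ & $H_0$ & $H_t$ & $H_P$ & $T_\parallel$ & $T_\perp$ & $T_0$\\
\hline
10.439 & 0.5500 & 6.289 & 2.845 & 0.282 & 2.042 & 0.415 & 0.263 & 11.667 & 2.194 & 8.144\\
8.612 & 0.6055 & 25.719 & 2.967 & 0.819 & 2.394 & 1.318 & 0.758 & 13.660 & 7.066 & 8.612\\
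5.911 & 0.7309 & 12.344 & 3.147 & 1.262 & 3.145 & 2.426 & 1.157 & 17.942 & 13.317 & 9.334\\
3.744 & 0.9183 & 0.491 & 3.291 & 1.540 & 4.204 & 3.687 & 1.399 & 24.006 & 20.624 & 9.937\\
\hline\hline
\end{tabular}
\caption{Hadronic amplitudes divided by $h_{A_1}(w)$ at the integration nodes. The weights $W$ include the phase space, $h_{A_1}^2$ and the normalization to the SM rate.}
\label{tab3}
\end{table}

In the SM this input gives $F_L^{D^*}=0.463$ and $P_\tau^{D^*}=-0.496$, against $0.464$ and $-0.497$ in Ref.~\cite{IKW}. Our coefficients of $|t|^2$, $\re(gt^*)$ and $\re(C_{V_R}t^*)$ in $\Gamma$ are $16.2$, $-5.09$ and $6.63$, against $16.0$, $-5.17$ and $6.60$. Those of $|v|^2$, $|p|^2$ and $\re(ap^*)$ are $0.048$, $0.049$ and $0.131$, against $0.043$, $0.04$ and $0.11$. The last three differences correspond to about $6\%$ in $H_\perp$ and $10$--$15\%$ in $H_P$. They are the basis of our uncertainty estimate.

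\section{Verification of the Bounds}
\label{appB}

For rows 1--3 of Table~\ref{tab1} we set $v=a$ and use the variables $(a,t,b)$. The matrices of the two rates are
\begin{equation}
\Gamma_T:\begin{pmatrix}0.537&-1.55&0\\-1.55&13.02&0\\0&0&0\end{pmatrix},\qquad
\Gamma_L:\begin{pmatrix}0.43546&-0.995&0.05423\\-0.995&3.17&0\\0.05423&0&0.049\end{pmatrix},
\end{equation}
and Eq.~(\ref{small}) applies with $k=0.367$ and $n=(1,-0.070,-0.017)$. For row 6 we use $(a,t,p)$ and $n=(1,-0.070,-0.247)$. The results are
\begin{center}
\begin{tabular}{|c|ccc|c|}
\hline
Row & \multicolumn{3}{c|}{Leading principal minors of $S$} & $n^TSn$\\
\hline
1 & 0.1015 & 0.6921 & 0.40776 & 0.22953\\
2 & 0.1451 & 1.0467 & 0.30643 & 0.28828\\
3 & 0.1886 & 1.4091 & 0.27730 & 0.34710\\
6 & 0.2756 & 9.025 & 14.872 & 0.50537\\
\hline
\end{tabular}
\end{center}
All minors are positive, so each $S$ is positive definite. The last minor is $\det S$, and the listed values of $\sigma$ follow.

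In row 4 the form does not contain $p$. We minimize over $t$, whose diagonal entry is $13.272$. In row 7 we minimize over $t$ and $p$, which do not mix and have diagonal entries $42.70$ and $1.677$. The remaining matrices, in the variables $(a,v)$ and $(g,C_{V_R})$ respectively, are
\begin{equation}
\begin{pmatrix}0.20689&0.07975\\0.07975&0.16046\end{pmatrix},\qquad
\begin{pmatrix}0.8370&-0.4020\\-0.4020&9.6178\end{pmatrix}.
\end{equation}
Their determinants are $0.02684$ and $7.889$. Since $\im(va^*)=2\,\im(C_{V_R}g^*)$, Eq.~(\ref{small}) applies with $k=0.066$ and $k=0.132$.

In row 5 the Hermitian matrix of $Q-K_2$, in the variables $(t,a,v,b)$, is
\begin{equation}
\begin{pmatrix}
2.56817&-0.392525-0.003120i&0.08287&-0.1835i\\
-0.392525+0.003120i&0.103797&0.014718i&0.001356\\
0.08287&-0.014718i&0.01722&-0.012845i\\
0.1835i&0.001356&0.012845i&0.045225
\end{pmatrix}.
\end{equation}
Gaussian elimination gives the pivots $2.568$, $0.04380$, $0.00600$ and $0.00013$. All are positive, so $K_2\le Q$. Complex conjugation of the couplings gives $-K_2\le Q$.

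In row 8 we rescale $(t,p,C_{V_R},g)$ so that $\hat E$ becomes the identity. The entries of $A$ are then
\begin{equation}
(A_{12},A_{13},A_{14},A_{23},A_{24},A_{34})=10^{-3}\,(48.528,\,-5.085,\,25.145,\,-6.594,\,-32.605,\,38.064).
\end{equation}
Hence $e=\sum_{j<l}A_{jl}^2=5.5685\times10^{-3}$ and $f=|A_{12}A_{34}-A_{13}A_{24}+A_{14}A_{23}|=1.5156\times10^{-3}$. Equation~(\ref{master}) gives $\sigma=0.03578$.

\begin{thebibliography}{99}
\bibitem{Serao} R.~Serao, A.~Capolupo and G.~Pisacane, arXiv:2612.02076.
\bibitem{IKW} S.~Iguro, T.~Kitahara and R.~Watanabe, Phys.\ Rev.\ D {\bf 110}, 075005 (2024), arXiv:2405.06062.
\bibitem{DD} M.~Duraisamy and A.~Datta, JHEP {\bf 09}, 059 (2013), arXiv:1302.7031.
\bibitem{DSD} M.~Duraisamy, P.~Sharma and A.~Datta, Phys.\ Rev.\ D {\bf 90}, 074013 (2014), arXiv:1405.3719.
\bibitem{K} S.~Kumbhakar, ``Signatures of complex new physics in $b\to c\tau\bar\nu$ transitions,'' arXiv:2007.08132.
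\bibitem{BFNT} D.~Be\v{c}irevi\'c, M.~Fedele, I.~Ni\v{s}and\v{z}i\'c and A.~Tayduganov, arXiv:1907.02257.
\bibitem{Arslan} M.~Arslan, T.~Yasmeen, S.~Shafaq, I.~Ahmed and M.~J.~Aslam, arXiv:2309.09929.
\bibitem{Li} D.-H.~Li, M.-C.~Gao, Q.~Qin, M.-H.~Wu, F.-S.~Yu and X.-B.~Yuan, arXiv:2610.37106.
\bibitem{BDKL} B.~Bhattacharya, A.~Datta, S.~Kamali and D.~London, JHEP {\bf 05}, 191 (2019), arXiv:1903.02567.
\bibitem{Alguero} M.~Alguer\'o, S.~Descotes-Genon, J.~Matias and M.~Novoa-Brunet, arXiv:2003.02533.
\bibitem{AC} A.~G.~Akeroyd and C.-H.~Chen, arXiv:1708.04072.
\bibitem{AGC} R.~Alonso, B.~Grinstein and J.~Martin Camalich, arXiv:1611.06676.
\bibitem{Blanke} M.~Blanke {\it et al.}, arXiv:1811.09603.
\bibitem{BLPR} F.~U.~Bernlochner, Z.~Ligeti, M.~Papucci and D.~J.~Robinson, Phys.\ Rev.\ D {\bf 95}, 115008 (2017), arXiv:1703.05330.
\bibitem{BV} S.~Boyd and L.~Vandenberghe, {\it Convex Optimization} (Cambridge University Press, 2004), Chapter 5 and Appendix B.
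\bibitem{BDKL2} B.~Bhattacharya, A.~Datta, S.~Kamali and D.~London, arXiv:2005.03032.
\bibitem{Sakaki} Y.~Sakaki, M.~Tanaka, A.~Tayduganov and R.~Watanabe, Phys.\ Rev.\ D {\bf 88}, 094012 (2013), arXiv:1309.0301.
\bibitem{CLN} I.~Caprini, L.~Lellouch and M.~Neubert, Nucl.\ Phys.\ B {\bf 530}, 153 (1998).
\bibitem{HFLAV} Y.~Amhis {\it et al.} (HFLAV), arXiv:1909.12524.
\end{thebibliography}

\end{document}
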